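\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\Cov}{\mathrm{Cov}}
\begin{document}
\title{On the rate of sparsity of positive-definite automorphic forms within a family}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jung proved that positive-definite automorphic forms have density zero in several families, with no rate. We formulate a quantitative version of his axioms, show that it saves a power of the logarithm, and verify it unconditionally for all of his families. The exponent is larger than $9/8$ for holomorphic newforms and for elliptic curves ordered by height, and larger than $1/8$ for Hilbert class characters. For newforms of prime level we also find the exact exponent for the proportion of forms that are positive-definite up to a given power of the logarithm. It tends to $9/8$ as that power tends to $0$.
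\end{abstract}

\section{Introduction}
Let $\pi$ be a non-trivial self-dual cuspidal automorphic form on $GL_m/\mathbb{Q}$, with standard $L$-function $L(s,\pi)=\sum\lambda_\pi(n)n^{-s}$ and gamma factor $\gamma(s)$. Write $\Lambda(s,\pi)=\gamma(s)L(s,\pi)$. One calls $\pi$ \textit{positive-definite} when $t\mapsto\Lambda(\frac12+it,\pi)$ is a positive-definite function. If $W$ is the inverse Mellin transform of $\gamma$, then by Bochner's theorem this means that
\[
\phi_\pi(y)=\sum_{n\ge1}\lambda_\pi(n)W(ny)\ge0\qquad\text{for all }y>0 .
\]
In that case $\Lambda(s,\pi)$ has no real zero. Sarnak \cite{Sa} raised the question of how common such forms are. Jung \cite{Ju} proved that they have density zero in any family whose local components are equidistributed and whose coefficients are balanced and fluctuating. His argument fixes a finite set of primes before letting the family grow, so it gives no rate.

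We obtain a rate for pairs $(S,T)$ of the following kind.
\begin{itemize}
\item $S$ is a finite multiset of forms as above, with $m$ fixed, and $T$ is a large real number. In the applications $T$ is a small multiple of the logarithm of the level or height.
\item All $\pi\in S$ have the same fixed, tempered gamma factor $\gamma$.
\item The local parameters satisfy $|\alpha_j(\pi_p)|\le1$.
\end{itemize}
Definition \ref{def} lists three conditions. Conditions (A) and (B) are quantitative forms of Jung's two axioms. Condition (C) says that $\lambda_\pi(p)$ has variance one on average, and that the logarithm of the Euler product at $\frac12$ over $p\le x$ has mean about $\mu\log\log x$. The general statement is as follows.

\begin{lemma}\label{main}
If $(S,T)$ satisfies {\rm(A)} and {\rm(B)}, then the proportion of $\pi\in S$ with $\phi_\pi(y)\ge0$ for all $y\ge e^{-T}$ is $O(T^{-c})$. If it also satisfies {\rm(C)} with $\mu\le1$, then this proportion is
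\[
O\big(T^{-(1-\mu)^2/2-c}\big).
\]
Here $c>0$ and the implied constants depend only on $m$, $\gamma$ and the constants in the conditions.
\end{lemma}

For quadratic characters, density zero goes back to Baker and Montgomery \cite{BM}, and quantitative work on the associated sign changes is in \cite{KLM}. Kalmynin \cite{Ka} bounded by $(\log\log x)^{-c}$ the proportion of primes up to $x$ whose Legendre symbol has non-negative partial sums, and obtained $(\log x)^{-c}$ in the random model. Angelo and Xu \cite{AX} announce joint work with Soundararajan giving $(\log x)^{-c}$ for quadratic characters. We know of no earlier rate for the families in \cite{Ju}.

As explained in \cite{AX}, these bounds use the fact that positivity limits the size of the $L$-function on vertical segments. We borrow that idea. We also borrow the comparison of Euler products with branching random walks \cite{Ha,ABH}, and the use of many nearly independent scales from \cite{BM}. To get an explicit exponent we must find a nearly maximal value on such a segment outside a set smaller than \emph{every} power of $1/T$, knowing only low moments of the family. We do so by a greedy search in which each step involves few variables.

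\begin{theorem}\label{forms}
Fix an even weight $k$ and an integer $j\ge1$. There is $c>0$ for which the proportion of positive-definite forms is:
\begin{enumerate}
\item $O((\log q)^{-9/8-c})$ among the newforms of weight $k$, squarefree level $q$ and trivial character;
\item $O((\log X)^{-1/8-c})$ among the weight one cusp forms attached to the class group characters of $\mathbb{Q}(\sqrt{-D})$, where $D<X$ is squarefree and $D\equiv3\pmod 4$;
\item $O((\log q)^{-9/8-c})$ for odd $j$, and $O((\log q)^{-1/8-c})$ for even $j$, among the $j$-th symmetric powers of the forms in the first case.
\end{enumerate}
\end{theorem}
\paragraph{Note} The proof also shows that a proportion $O((\log X)^{-1/8-c})$ of the fundamental discriminants $|d|<X$ have a Fekete polynomial with no zero in $(0,1)$. See Section \ref{quad}.

\begin{theorem}\label{ell}
Among the elliptic curves over $\mathbb{Q}$ of naive height less than $X$, the proportion with positive-definite $L$-function is $O((\log X)^{-9/8-c})$ for some $c>0$.
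\end{theorem}

\begin{theorem}\label{onepar}
Let $E(t):y^2=x^3-a(t)x+b(t)$, with $a,b\in\mathbb{Q}[t]$, have non-constant $j$-invariant. There is $c>0$ such that $L(s,E(t))$ is positive-definite for a proportion $O((\log X)^{-c})$ of the $t\in\mathbb{Q}$ of height less than $X$.
\end{theorem}

Finally we show that $9/8$ is the exact exponent for a stable form of the problem. For a newform $f$ of weight $k$ put
\[
\kappa(f)=\frac{\int_0^\infty|f(iy)|\,y^{k/2-1}dy}{\big|\int_0^\infty f(iy)\,y^{k/2-1}dy\big|}\in[1,\infty].
\]
Then $f$ is positive-definite if and only if $\kappa(f)=1$.

\begin{theorem}\label{sharp}
Fix an even weight $k$ and $0<a<3/2$. As $q\to\infty$ through the primes, the proportion of newforms of weight $k$ and level $q$ with $\kappa(f)\le(\log q)^a$ is
\[
(\log q)^{-\frac12(\frac32-a)^2+o(1)}.
\]
\end{theorem}
So no argument that tolerates a fixed power of $\log q$ in $\kappa(f)$ can go beyond $9/8$, while exact positivity is rarer by a further power of $\log q$. The proof weights central values by short Euler products, a method taken from \cite{RS,HS}; see \cite{AC} for large deviations in another family. We do not determine the best exponent for $\kappa(f)=1$, and we do not decide whether infinitely many newforms are positive-definite.

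\section{Preliminaries}
\subsection{Distribution of $\pi_p$}
Write $\Pp_S$ and $\E_S$ for the uniform probability and average on $S$. Put $a_\pi(p^k)=\sum_j\alpha_j(\pi_p)^k$, which is real. Fix $C_0\ge3$. Up to the end of Section 4, all sums over primes are restricted to $p>C_0$.

\begin{definition}\label{def}
The conditions on $(S,T)$ are the following.
\begin{itemize}
\item[\rm(A)] There are independent random vectors $(a(p),a(p^2))\in[-m,m]^2$, one for each prime $C_0<p\le e^T$, such that
\[
\Big|\E_S\prod_{i=1}^ra_\pi(p_i^{k_i})-\E\prod_{i=1}^ra(p_i^{k_i})\Big|\le e^{-T}
\]
whenever $k_i\in\{1,2\}$ and $p_1\cdots p_r\le e^T$. The $p_i$ need not be distinct.
\item[\rm(B)] $|\E a(p)|\le C_0p^{-1/2}$, and $\sum_{x<p\le x^2}\E a(p)^2/p\ge1/C_0$ for $T^{1/4}\le\log x\le T/2$.
\item[\rm(C)] There are constants $\mu_1,\mu_2$ such that, uniformly for $2\le x\le e^T$,
\[
\sum_{p\le x}w(p)\log p=\mu_w\log x+O(\log T)
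\]
for the three pairs
\[
(w(p),\mu_w)=\Big(\frac{\E a(p)^2}{p},1\Big),\quad\Big(\frac{\E a(p)}{\sqrt p},\mu_1\Big),\quad\Big(\frac{\E a(p^2)}{p},\mu_2\Big).
\]
We then put $\mu=\mu_1+\mu_2/2$.
\end{itemize}
\end{definition}
For large $T$, the second half of (B) follows from (C).

Let $K\ge100$ be an integer, let $\eta=1/K$, and put
\[
\log N=T^{1-5\eta},\qquad\log N_0=T^{2\eta},\qquad z_0=T^{-1+6\eta}.
\]
We always take $T$ large in terms of $\eta$. A quantity, or the probability of an event, is \textit{negligible} if it is $O_{J,\eta}(T^{-J})$ for every $J$. Constants in probability bounds of the shape $O(T^{-J})$ may depend on $J$ and $\eta$. Unless stated otherwise, other constants do not depend on $\eta$.

\subsection{Probabilistic theory}
Assume (A). Put $b_\pi(p^k)=a_\pi(p^k)-\E a(p^k)$. A \textit{centred sum} is an expression
\[
Z=\sum_{p\le N}\big(c_pb_\pi(p)+c_p'b_\pi(p^2)\big)
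\]
with real coefficients of size at most $T^2$. We write $\sigma^2=\sum_p(|c_p|+|c'_p|)^2$, and we use the same letter $Z$ for the corresponding sum of random variables.

\begin{lemma}\label{tail}
For integers $0\le r\le T^{4\eta}$ we have $|\E_SZ^r-\E Z^r|\le e^{-T/2}$. For even $r$ we have $\E Z^r\le(C\sigma\sqrt r)^r$. For $V\ge1$,
\begin{equation}\label{subg}
\Pp_S(|Z|\ge V)\ll\exp(-c_0V^2/\sigma^2)+\exp(-T^{3\eta}).
\end{equation}
The constants $C,c_0>0$ depend only on $m$.
\end{lemma}
\begin{proof}
Expand $Z^r$ into the monomials in (A). The product of the primes in each monomial is at most $N^r\le e^T$, and the absolute values of the coefficients sum to $O(T^2N)^r=e^{o(T)}$. This gives the first claim. The second is Hoeffding's inequality. For the third, apply Markov's inequality with the largest even $r\le\min(T^{4\eta},V^2/(eC\sigma)^2)$.
\end{proof}

\begin{lemma}\label{gauss}
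Let $d\le T^\eta$, and let $Z_i=\sum_{N_0<p\le N}c_{i,p}b_\pi(p)$ for $1\le i\le d$, with real $|c_{i,p}|\le2/\sqrt p$. Let $G$ be the centred Gaussian vector with the covariance of the random vector $Z=(Z_i)$. For every Borel set $\mathcal E\subset\mathbb{R}^d$,
\[
\Pp_S(Z\in\mathcal E)\le\Pp\big(G\in\mathcal E+[-2,2]^d\big)+\text{\rm negligible}.
\]
\end{lemma}
\begin{proof}
Let $|\xi|\le T^\eta$. The centred sum $\xi\cdot Z$ has $\sigma^2\ll T^{3\eta}\log T$. Expand $e^{i\xi\cdot Z}$ by Taylor's formula, with remainder at most $|\xi\cdot Z|^r/r!$, where $r$ is the largest even integer below $T^{4\eta}$. Lemma \ref{tail} gives $\E_Se^{i\xi\cdot Z}=\E e^{i\xi\cdot Z}+O(e^{-r})$. Comparing the factors prime by prime gives
\[
\E e^{i\xi\cdot Z}-\E e^{i\xi\cdot G}\ll T^{9\eta/2}\sum_{p>N_0}p^{-3/2}\ll\exp(-T^{2\eta}/3).
\]

Let $U$ be an independent Gaussian vector with covariance $(\log T)^{-2}I$. In the Fourier inversion formulas for the densities of $Z+U$ (under $\Pp_S$) and $G+U$, the range $|\xi|>T^\eta$ contributes at most
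\[
\exp\big(-T^{2\eta}/(4\log^2T)+O(d\log\log T)\big).
\]
Hence the two densities differ by at most $\exp(-T^{3\eta/2})$ everywhere. The box $[-T,T]^d$ has volume $\exp(O(T^\eta\log T))$, and $G+U$ leaves it with negligible probability. So the two laws are at negligible distance in total variation. Finally, $U\notin[-1,1]^d$ is a negligible event.
\end{proof}

\begin{lemma}\label{max}
Let $(G_j)_{0\le j<n}$ be centred and jointly Gaussian, with
\[
\Big|\Cov(G_i,G_j)-\frac12\log\frac{n}{1+|i-j|}\Big|\le C_1 .
\]
For $0<\epsilon<1$ and $J>0$ we have $\Pp(\max_jG_j\le(1-\epsilon)\log n)\ll_{\epsilon,J,C_1}n^{-J}$.
\end{lemma}
\begin{proof}
Take an integer $H$ large in terms of $\epsilon$ and $J$, and put $B=\lfloor n^{1/H}/2\rfloor$. Keep only the indices $j=\sum_{h=1}^Hd_h(2B)^{H-h}$ with $0\le d_h<B$. If the digits of $i$ and $j$ first differ at the place $h$, then $|i-j|\ge\frac12(2B)^{H-h}$. Therefore $\Cov(G_i,G_j)\le\frac h2\log B+C_2$, where $C_2=C_2(C_1,H)$. After increasing $C_2$, we may add independent Gaussians of bounded variance to the $G_j$ so that all variances equal $\frac H2\log B+C_2$. The added variables exceed $\frac\epsilon4\log n$ with probability $O(n^{-J})$.

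Now let
\[
X_j=g+\sum_{h=1}^{H-1}g_{d_1\dots d_h},
\]
where the summands are independent centred Gaussians, $g$ has variance $\frac12\log B+C_2$, and the others have variance $\frac12\log B$. The $X_j$ have the same variances as the modified $G_j$, and covariances at least as large. By Slepian's inequality \cite{Sl}, it suffices to show that $\max X_j>(1-\frac{3\epsilon}4)\log n$ outside probability $O(n^{-J})$.

Choose $d_1,d_2,\dots$ in turn to maximize $g_{d_1},g_{d_1d_2},\dots$. The maximum at a given step is below $(1-\frac\epsilon8)\log B$ with probability
\[
\big(1-B^{-(1-\epsilon/8)^2+o(1)}\big)^B\ll n^{-J}.
\]
Also $\Pp(g<-\frac\epsilon4\log n)\ll n^{-\epsilon^2H/20}$. Outside these events, $\max X_j\ge(1-\frac\epsilon2)\log n-O(1)$ when $H$ is large.
\end{proof}

\section{Approximation}
In this section and the next we assume (A) and (B). Put
\[
M_\pi(u)=e^{-u/2}\phi_\pi(e^{-u}),\qquad\text{so that}\qquad\Lambda(\tfrac12+z,\pi)=\int_{\mathbb{R}}M_\pi(u)e^{-zu}du .
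\]
Let $L^N(s)$ be the Euler product of $\pi$ over all primes up to $N$, and let $\Lambda^N=\gamma L^N$. Define $M^N$ like $M_\pi$, using only the $n$ with no prime factor above $N$. For $\re z\ge0$ we have $\log L^N(\frac12+z)=Y(z)+O(1)$, where
\[
Y(z)=\sum_{p\le N}\Big(\frac{a_\pi(p)}{p^{1/2+z}}+\frac{a_\pi(p^2)}{2p^{1+2z}}\Big).
\]
We use three properties of $\gamma$. It is holomorphic and non-zero for $\re s>0$, it is positive on the positive axis, and it decays exponentially in vertical strips. In particular $W(y)\ll_Ay^{-A}$ for every $A>0$, so that
\begin{equation}\label{left}
\int_{-\infty}^0|M_\pi(u)|e^{|u|}du\ll1 .
\end{equation}

\begin{lemma}\label{approx}
Put $u_0=\frac12\log N$. Outside a negligible subset of $S$, for all $z$ with $z_0\le\re z\le1$,
\[
\Lambda^N(\tfrac12+z)=\int_{-\infty}^{u_0}M_\pi(u)e^{-zu}du+O\big(\exp(-T^\eta/4)\big).
\]
\end{lemma}
\begin{proof}
Fix a large even $r$. By (B) and Lemma \ref{tail}, uniformly in real $t$,
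\[
\E_S|Y(it)|^r\ll_r(\log T)^r,\qquad\E_S|Y'(it)|^r\ll_r(T\log T)^r .
\]
On an interval $I$ of length one we have $\sup_I|Y|^r\le\int_I|Y|^r+r\int_I|Y|^{r-1}|Y'|$. By H\"older's inequality this has average $O_r(T(\log T)^r)$. Apply Markov's inequality on each $I=[n,n+1]$ and sum over $n\in\mathbb{Z}$. Since $r$ is arbitrary, outside a negligible set we get
\[
|Y(it)|\le T^{\eta/2}+|t|^{1/2}+1\qquad\text{for all real }t .
\]
For such $\pi$, and all $u$,
\[
|M^N(u)|\le\frac1{2\pi}\int_{\mathbb{R}}|\Lambda^N(\tfrac12+it)|\,dt\ll\exp(T^{\eta/2}).
\]
Now $\Lambda^N(\frac12+z)=\int M^N(u)e^{-zu}du$. Since $z_0u_0=T^\eta/2$, the range $u>u_0$ contributes $O(T\exp(T^{\eta/2}-T^\eta/2))$. The difference $M_\pi-M^N$ involves only $n>N$. The bounds $|\lambda_\pi(n)|\ll n$ and $W(y)\ll y^{-8}$ therefore give $\int_{-\infty}^{u_0}|M_\pi-M^N|e^{|u|}du\ll1/N$.
\end{proof}

\section{Sparsity of the positive-definite forms}
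\subsection{Large values away from the real axis}
Suppose that (C) holds. Let $T^{2\eta}\le v_1<v_2\le\log N$, $0<z\le2z_0$ and $|t|\le6T^{-2\eta}$. For each of the three weights in (C),
\begin{equation}\label{ps}
\sum_{v_1<\log p\le v_2}w(p)p^{-z}\cos(t\log p)=\mu_w\log^+\frac{\min(v_2,1/z,1/|t|)}{v_1}+O(1).
\end{equation}
Indeed, partial summation replaces the sum by $\mu_w\int_{v_1}^{v_2}e^{-zv}\cos(tv)\,dv/v$, with an error $\ll(1/v_1+(z+|t|)\log T)\log T=o(1)$. By (B), we may replace $\E a(p)^2$ by the variance of $a(p)$ in \eqref{ps}.

\begin{proposition}\label{large}
Assume {\rm(C)}, and let $0<\epsilon<1$ and $J>0$. If $\eta$ is small enough, then for all but a proportion $O(T^{-J})$ of $S$ there is $t\in[0,1]$ with $\re Y(z_0+it)\ge(1-\epsilon)\log T$.
\end{proposition}
\begin{proof}
For $3\le l\le K-6$ put
\[
Z_l(t)=\sum_{T^{(l-1)\eta}<\log p\le T^{l\eta}}b_\pi(p)p^{-1/2-z_0}\cos(t\log p).
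\]
Let $n=\lfloor T^\eta\rfloor$. Consider the sequences
\[
t_2=T^{-2\eta},\qquad t_l=t_{l-1}+j_lT^{-l\eta}\quad(0\le j_l<n,\ \ 3\le l\le K-6),
\]
and write $t=t_{K-6}$. There are at most $T$ such sequences. Every $t_l$ lies in $[T^{-2\eta},3T^{-2\eta}]$, and $|t-t_l|\le2T^{-l\eta}$.

Fix $l$ and $t_{l-1}$. By \eqref{ps}, the $n$ sums $Z_l(t_{l-1}+jT^{-l\eta})$ have covariances $\frac12\log(n/(1+|i-j|))+O(1)$. Here the difference of two frequencies gives the main term, and their sum contributes $O(1)$. By Lemmas \ref{gauss} and \ref{max}, the largest of these $n$ sums is at least $(1-\frac\epsilon4)\eta\log T$ outside a negligible set. Remove these sets for all $l$ and all $t_{l-1}$. For each remaining $\pi$ we can choose $j_3,j_4,\dots$ in turn so that
\[
\sum_lZ_l(t_l)\ge(1-8\eta)(1-\tfrac\epsilon4)\log T .
\]

For each sequence, $Z_l(t)-Z_l(t_l)$ is a centred sum with $\sigma\ll1$. By \eqref{subg}, outside a negligible set all these differences are at most $(\log T)^{2/3}$ in size.

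It remains to bound $R(t)=\re Y(z_0+it)-\sum_lZ_l(t)$. This is a constant plus a centred sum. The constant is $O(\eta\log T)$: use (B) for $p\le N_0$, and \eqref{ps} with $t\ge T^{-2\eta}$ for $p>N_0$. The centred sum involves only the prime squares and the primes with $\log p\le T^{2\eta}$ or $T^{1-6\eta}<\log p\le T^{1-5\eta}$. Hence it has $\sigma^2\ll\eta\log T$. If $\eta$ is small, \eqref{subg} gives $|R(t)|\le\frac\epsilon4\log T$ outside a proportion $O(T^{-J-1})$. We sum this over the possible $t$ and combine the three estimates.
\end{proof}

Together with Lemma \ref{approx} and \eqref{left}, this gives the following.
\begin{corollary}\label{Lone}
Assume {\rm(C)}. For all $\epsilon,J>0$ we have $\|M_\pi\|_1\ge T^{1-\epsilon}$ outside a proportion $O_{\epsilon,J}(T^{-J})$ of $S$.
\end{corollary}

\subsection{Proof of Lemma \ref{main}}
Let $R$ be a large constant, and put
\[
d=\Big\lfloor\frac{\log T}{4\log R}\Big\rfloor,\qquad z_j=R^{-j}T^{-1/4}\quad(1\le j\le d).
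\]
Thus $T^{-1/2}\le z_j\le T^{-1/4}$ for $j\ge1$. By (B) and \eqref{subg}, outside a negligible set we have $Y(z_j)\ge-T^{\eta/2}$ for $0\le j\le d$. Then $\Lambda^N(\frac12+z_j)\gg\exp(-T^{\eta/2})$, which is much larger than the error in Lemma \ref{approx}.

Suppose that $\phi_\pi(y)\ge0$ for $y\ge e^{-T}$. Then $M_\pi\ge0$ on $(-\infty,u_0]$. Outside a negligible set, Lemma \ref{approx} gives $|\Lambda^N(\frac12+z_j+it)|\le2\Lambda^N(\frac12+z_j)$. Hence
\begin{equation}\label{peak}
\re Y(z_j+it)\le Y(z_j)+O(1)\qquad(0\le j\le d,\ |t|\le1).
\end{equation}

First take $j\ge1$ and $t=z_j$. Put $h(v)=e^{-v}(1-\cos v)$ and
\[
V_j=\sum_{N_0<p\le N}\frac{b_\pi(p)}{\sqrt p}\,h(z_j\log p).
\]
We have $\sum_ph(z\log p)/p\ll1$ for $0<z\le1$. So the means $\E a(p)$ and the prime squares contribute $O(1)$ to $Y(z_j)-\re Y(z_j+iz_j)$. The primes $p\le N_0$ contribute a centred sum with $\sigma^2\ll T^{-1+8\eta}$, which is at most $1$ in size outside a negligible set. Thus \eqref{peak} gives
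\begin{equation}\label{Vj}
V_j\ge-C_3\qquad(1\le j\le d).
\end{equation}

Next assume (C), take $j=0$, and put $V_0=\sum_{N_0<p\le N}b_\pi(p)p^{-1/2-z_0}$. By \eqref{ps} and (B), the difference $Y(z_0)-V_0$ is $(\mu+O(\eta))\log T$ plus a centred sum with $\sigma^2\ll\eta\log T$. Given $\epsilon$ and $J$, choose $\eta$ small. Then \eqref{peak}, Proposition \ref{large} and \eqref{subg} give
\begin{equation}\label{V0}
V_0\ge(1-\mu-3\epsilon)\log T
\end{equation}
outside a proportion $O(T^{-J})$.

By Lemma \ref{gauss}, we may replace $(V_0,\dots,V_d)$ by a Gaussian vector $(G_0,\dots,G_d)$ if we lower each threshold by $2$. Under (C) put $\tau=1-\mu$, and note that $\mathrm{Var}\,G_0\le\log T+O(1)$ by \eqref{ps}. Without (C), put $\tau=0$ and $\eta=1/100$, and ignore \eqref{V0}. Weighting by $e^{\tau G_0}$ translates $G_j$ by $\tau\Cov(G_0,G_j)=O(1)$. So the Gaussian probability of \eqref{Vj} and \eqref{V0} is
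\begin{equation}\label{chern}
\ll T^{-\tau^2/2+3\tau\epsilon}\ \Pp(G_j\ge-C_4\text{ for }1\le j\le d),
\end{equation}
where $C_4$ does not depend on $R$, $\epsilon$ or $\eta$.

For $j\ge1$ we have $\mathrm{Var}\,G_j\asymp1$. The lower bound follows from (B), because $h\gg1$ on $[1,2]$. Since $h(v)\le v^2$, we also have $\Cov(G_i,G_j)\ll R^{-2|i-j|}$ for $i,j\ge1$. The correlation matrix of $G_1,\dots,G_d$ therefore has its eigenvalues in $[1-\delta,1+\delta]$, with $\delta\ll1/R$. Hence the density of the normalized vector is at most $(\frac{1+\delta}{1-\delta})^{d/2}$ times that of $d$ independent Gaussians of variance $1+\delta$. It follows that the last probability in \eqref{chern} is at most
\[
\Big(\frac{1+\delta}{1-\delta}\Big)^{d/2}(1-c_1)^d,
\]
with $c_1>0$ independent of $R$. Fix $R$ so large that this is at most $(1-c_1/2)^d$. It is then $O(T^{-2c})$, with $c>0$ independent of $\epsilon$ and $\eta$. Taking $\epsilon=c/(3\tau+1)$ and $J=\tau^2/2+c$ completes the proof. \qed

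\section{Result I}
Here we prove Theorem \ref{forms}. In this section and the next, $\delta>0$ is a sufficiently small constant.

\subsection{Holomorphic forms and their symmetric powers}
Let $\mathcal F(k,q)$ be the set of newforms of weight $k$ and squarefree level $q$. By \cite[Proposition 2.13]{ILS}, if $p^2\nmid n$ for all $p\mid q$, then
\begin{equation}\label{trace}
\sum_{f\in\mathcal F(k,q)}\lambda_f(n)=\frac{k-1}{12}\,\varphi(q)\,\frac{1_{n=\square,\ (n,q)=1}}{\sqrt n}+O_k(n^{1/6}q^{2/3}).
\end{equation}
Let $\lambda(p)$ be independent random variables. For $p\mid q$ take $\lambda(p)=\pm p^{-1/2}$ with equal probabilities. For $p\nmid q$ use the Plancherel measure, for which $\E\lambda(p^i)$ is $p^{-i/2}$ for even $i$ and $0$ for odd $i$.

The lift $\pi=\mathrm{sym}^jf$ is cuspidal automorphic \cite{NT}. For $p\nmid q$ we have
\[
a_\pi(p)=\lambda_f(p^j),\qquad a_\pi(p^2)=\lambda_f(p^{2j})-\lambda_f(p^{2j-2})+\dots+(-1)^j .
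\]
For $p\mid q$ we have $a_\pi(p^i)=\lambda_f(p)^{ij}$ and $\lambda_f(p)^2=1/p$. So each product in (A) is a combination of values $\lambda_f(n)$ allowed in \eqref{trace}, where both $n$ and the sum of the absolute coefficients are $e^{O(T)}$. Thus (A) holds with $T=\delta\log q$.

We have $\E a(p)\ll1/p$ for all $p$. For $p\nmid q$ we have $\E a(p)^2=1+O(1/p)$ and $\E a(p^2)=(-1)^j+O(1/p)$. Since $\sum_{p\mid q}\log p/p\ll\log T$, conditions (B) and (C) hold with $\mu=(-1)^j/2$. Lemma \ref{main} now gives the first and third cases.

\subsection{Dihedral forms}
Put $T=\delta\log X$ and $\chi=\chi_{-D}$. We apply Lemma \ref{main} to each $D$ separately. The $D\le\sqrt X$ may be discarded. Let $S$ consist of the forms attached to the non-genus characters $\psi$, so that each form occurs twice. By Siegel's theorem the genus characters are a proportion $O(D^{-1/3})$ of all characters.

Let $\mathfrak p$ be a prime above $p$. Then $a_\pi(p^i)$ equals $\psi(\mathfrak p)^i+\psi(\mathfrak p)^{-i}$, $\psi(\mathfrak p)^i$ or $1+(-1)^i$, according as $p$ is split, ramified or inert. A non-trivial primitive ideal of norm less than $D/4$ is not principal. Orthogonality of characters therefore gives (A), with the $\psi(\mathfrak p)$ modelled as independent and uniform on the unit circle for split $p$, and on $\{\pm1\}$ for ramified $p$. In this model
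\[
\E a(p)=0,\qquad\E a(p)^2=1+\chi(p),\qquad\E a(p^2)=1-\chi(p).
\]
Hence (B) and (C) hold with $\mu=1/2$, provided that
\begin{equation}\label{goodD}
\sum_{p\le x}\chi(p)\frac{\log p}p\ll\log T\qquad(x\le e^T).
\end{equation}

The primes $p\le T^{20}$ contribute $O(\log T)$ to this sum. For the others, expand the square and use periodicity in $D$ to get
\[
\sum_{\substack{D<X\\D\equiv3\ (4)}}\Big|\sum_{T^{20}<p\le x}\Big(\frac{-D}p\Big)\frac{\log p}p\Big|^2\ll XT^{-19}+x^2 .
\]
It is enough to check \eqref{goodD} when $\log x$ is an integer. So \eqref{goodD} holds, with an absolute constant, for all but $O(XT^{-18})$ values of $D$. Each $D$ carries $O(\sqrt X\log X)$ forms, and the family has $\gg X^{3/2}$ members. The exceptional $D$ thus account for a proportion $O(T^{-17})$, and the second case follows.

\subsection{Quadratic characters}\label{quad}
Counting fundamental discriminants $|d|<X$ in residue classes gives (A) with $T=\delta\log X$. Here $a(p)=\pm1$ with probability $p/(2p+2)$ each, $a(p)=0$ otherwise, and $a(p^2)=a(p)^2$. So (B) and (C) hold with $\mu=1/2$. The proof of Lemma \ref{main} uses only the three properties of $\gamma$ listed in Section 3, so we may take $\gamma(s)=\Gamma(s)$. Then $\phi(y)=\sum\chi_d(n)e^{-ny}$ has the sign of the Fekete polynomial at $e^{-y}$. This proves the note after Theorem \ref{forms}.

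\section{Result II}
Here we prove Theorems \ref{ell} and \ref{onepar}. The $L$-functions are automorphic by \cite{BCDT}. We take $T=\delta\log X$, and let $n$ be the product of the distinct primes occurring in a monomial in (A). The monomial is bounded by $e^{O(T)}$. At a prime of good reduction, $a_\pi(p^2)=a_\pi(p)^2-2$.

\subsection{Two-parameter family of elliptic curves}
The curves are $y^2=x^3-ax+b$ with $\max(4|a|^3,27b^2)<X$, where no prime satisfies both $p^4\mid a$ and $p^6\mid b$. For $p\ge5$ the local factor depends only on $(a,b)$ modulo $p$. By M\"obius inversion, the proportion of such pairs in a given class modulo $n$ is a product of local densities, up to $O(n^2X^{-1/3})$. This gives (A).

All non-zero classes modulo $p$ have the same density, and the zero class has $a(p)=0$. Twisting by a non-residue changes the sign of $a(p)$, so $\E a(p)=0$. By \cite{Bi} we have $\E a(p)^2=1+O(1/p)$. Bad reduction has probability $O(1/p)$, so $\E a(p^2)=-1+O(1/p)$. Thus (B) and (C) hold with $\mu=-1/2$, and Theorem \ref{ell} follows.

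\subsection{One-parameter family of elliptic curves}
Write $t=r/s$ with $r,s$ coprime. Clearing denominators gives an integral short Weierstrass model whose coefficients are binary forms in $(r,s)$. Let $\Delta(r,s)$ be its discriminant, of degree $g$, and take $C_0$ large. Model $(r,s)$ by independent uniform primitive vectors in $\mathbb{Z}_p^2$.

If $v_p(\Delta(r,s))=i$, then a minimal model is obtained by dividing the coefficients by $p^{4l}$ and $p^{6l}$, where $12l\le i$. Hence $(r,s)$ modulo $p^{i+1}$ determines the local factor. Let $d$ be the largest divisor of $\Delta(r,s)$ composed of primes dividing $n$. The pairs with a given $d$ form a union of classes modulo $dn$, and the monomial in (A) is constant on each class. The proportion of coprime pairs of height less than $X$ in a class agrees with the model up to $O(X^{-1}\log X)$. The values $d\le X^{1/4}$ therefore give a total discrepancy $O(n^2X^{-1/4}\log X)$.

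In the model, $\Pp(p^i\mid\Delta)\ll p^{-i/g}$. By Rankin's trick, $d>X^{1/4}$ has probability at most $n^{O(1)}X^{-1/(8g)}$. Passing to complements, the same holds in the family up to the discrepancy just found. This proves (A).

Since $j$ is non-constant, the sums of $\lambda_{E(t)}(p)$ and of $\lambda_{E(t)}(p^2)$ over the non-singular fibres $t\bmod p$ are both $O(\sqrt p)$; see \cite{Mi}. The remaining fibres have probability $O(1/p)$. Thus $\E a(p)\ll p^{-1/2}$ and $\E a(p)^2=1+O(p^{-1/2})$. This gives (B) and proves Theorem \ref{onepar}.

\paragraph{Remark} Suppose in addition that $\sum_{p\le x}\E a(p)p^{-1/2}\log p=-\rho\log x+O(1)$ with $\rho\ge0$. Then (C) holds with $\mu=-\rho-\frac12$, and the exponent in Theorem \ref{onepar} exceeds $\frac12(\rho+\frac32)^2$. Nagao's conjecture predicts this main term, with $\rho$ the rank over $\mathbb{Q}(t)$.

\section{Result III}
We now prove Theorem \ref{sharp}. In this section $q$ is prime, $T=\log q$, $\eta=1/K$, and we reset $\log N=T^{1-\eta}$. Constants may depend on $k$ and $\eta$, except that those in exponents $O(\eta)$ are absolute.

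Since $M_f(u)$ is a positive multiple of $e^{-ku/2}f(ie^{-u})$, we have $\kappa(f)\asymp\|M_f\|_1/|L(\frac12,f)|$. Put
\[
G_0=1,\qquad G_1=L(\tfrac12,f),\qquad G_2=L(\tfrac12,f)^2,\qquad G_3=\int_{-\infty}^{T/2}M_f(u)^2du .
\]
The functional equation gives $|M_f(u)|=|M_f(T-u)|$. With \eqref{left} and the Cauchy--Schwarz inequality, this yields
\begin{equation}\label{CS}
\|M_f\|_1^2\ll TG_3+1 .
\end{equation}

Let $\Pp^h$ and $\E^h$ refer to the probability measure on $\mathcal F(k,q)$ proportional to $1/L(1,\mathrm{sym}^2f)$. Every fixed integer power of $L(1,\mathrm{sym}^2f)$, positive or negative, has bounded average over $\mathcal F(k,q)$; see \cite{Ro}, and also \cite{CM} for $k=2$. So for each $\epsilon>0$, outside a set negligible for both measures, the density of $\Pp^h$ with respect to the uniform measure lies in $[T^{-\epsilon},T^\epsilon]$. We may therefore use either measure.

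\subsection{Weighted moments}
By \cite[Corollary 2.10]{ILS}, for $(n\ell,q)=1$,
\begin{equation}\label{pet}
\E^h\lambda_f(n)\lambda_f(\ell)=1_{n=\ell}+O_\epsilon\big((n\ell)^{1/4+\epsilon}q^{-1+\epsilon}\big).
\end{equation}
The model now consists of independent Sato--Tate variables $\lambda(p)$, extended by the Hecke relations. Thus $\E\lambda(n)\lambda(\ell)=1_{n=\ell}$.

Put $g(w)=\gamma(\frac12+w)/\gamma(\frac12)$. The functional equation gives
\begin{align*}
G_1&=\frac1{2\pi i}\int_{(2)}L(\tfrac12+w,f)\,g(w)\,q^{1.01w}\frac{dw}w+O(q^{-1}),\\
G_2&=\frac2{2\pi i}\int_{(2)}L(\tfrac12+w,f)^2g(w)^2q^w\frac{dw}w .
\end{align*}
Insert the random $\lambda(n)$ in these integrals and in the definition of $G_3$. Let $H_i$ be the conditional expectation of the result given $(\lambda(p))_{p\le N}$, and let $H_0=1$.

By the Hecke relations, each $G_i$ equals $\sum c_i(n)\lambda_f(n)+O(q^{-1/2})$, where the sum is over $n\le q^{1.02}$ prime to $q$ and $c_i(n)\ll q^\epsilon n^{-1/2}$. For $G_3$ this uses $\int e^{-u}W(n_1e^{-u})W(n_2e^{-u})du\ll(n_1n_2)^{-1/2}$. Multiples of $q$ are absorbed in the error because $|\lambda_f(q)|=q^{-1/2}$. Hence \eqref{pet} gives
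\begin{equation}\label{twist}
\E^h[G_i\lambda_f(\ell)]=\E[H_i\lambda(\ell)]+O(q^{-1/5})
\end{equation}
for all $\ell\le q^{1/100}$ with no prime factor above $N$.

Put $\zeta_N(s)=\zeta(s)\prod_{p\le N}(1-p^{-s})$. Averaging over the primes above $N$ replaces $L$ by $L^N$ in the first integral, and $L^2$ by $(L^N)^2\zeta_N(1+2w)$ in the second. Move both contours to $\re w=-1/\log N$. On this line $|q^w|=\exp(-T^\eta)$ and $\zeta_N(1+2w)\ll T^{O(1)}(1+|w|)$. Every fixed moment of $L^N(\frac12+w)$ is $T^{O(1)}$ for $\re w\ge-1/\log N$. We bound the residue in the second integral on the circle $|w|=1/T$, where $\zeta_N(1+2w)\ll T^\eta$. This gives
\begin{equation}\label{H12}
H_1=L^N(\tfrac12)+R_1,\qquad|H_2|\ll T^\eta\int_0^{2\pi}\big|L^N(\tfrac12+e^{i\theta}/T)\big|^2d\theta+|R_2|,
\end{equation}
where $R_1$ and $R_2$ have negligible $L^2$ norms.

In the model, $M(u)=\sum_n\lambda(n)n^{-1/2}M^N(u-\log n)$, summed over $n$ with no prime factor up to $N$. Insert the factor $e^{1-2u/T}\ge1$ in $G_3$ and extend the integral to $\mathbb{R}$. Orthogonality and Plancherel's theorem give
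\begin{equation}\label{H3}
0\le H_3\ll\zeta_N(1+2/T)\int_{\mathbb{R}}\big|\Lambda^N(\tfrac12+\tfrac1T+it)\big|^2dt,
\end{equation}
and $\zeta_N(1+2/T)\ll T^\eta$. In particular $\|H_i\|_2\le T^{O(1)}$ for all $i$.

Divide the primes up to $N$ into at most $K$ blocks. Let $P_l$ be the sum of $\lambda(p)/\sqrt p$ over the $l$-th block, and let $P=\sum P_l$. For real $v_l$ put
\[
\Psi=\exp\Big(-\sum_l(P_l-v_l)^2/\omega^2\Big),\qquad\omega=(\log T)^{1/3}.
\]

\begin{lemma}\label{transfer}
For $0\le i\le3$, the difference $\E^h[G_i\Psi]-\E[H_i\Psi]$ is negligible, uniformly in the $v_l$.
\end{lemma}
\begin{proof}
The function $\Psi$ is the average of $\exp(i\sum\xi_l(P_l-v_l))$ over independent centred Gaussians $\xi_l$ of variance $2/\omega^2$. Note that $G_0,G_2,G_3\ge0$ and $|G_1|\le G_0+G_2$. So $\E^h|G_i|\le T^{O(1)}$ by \eqref{twist}, and we may discard the negligible event $\max|\xi_l|>\log T$.

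For the other $\xi$ put $Z=\sum\xi_lP_l$. Expand $e^{iZ}$ with remainder at most $Z^r/r!$, where $r$ is the largest even integer below $T^\eta/100$. For $j\le r$, the power $Z^j$ is a combination of $\lambda(\ell)$ with $\ell\le q^{1/100}$, and its absolute coefficients sum to at most $q^{1/50}$. Thus \eqref{twist} transfers the Taylor polynomial to the model. Applied to the non-negative $G_i$, it also bounds the averaged remainders by quantities $\E[|H_i|Z^r]/r!+O(q^{-1/6})$. By the Cauchy--Schwarz and Hoeffding inequalities,
\[
\E[|H_i|Z^r]/r!\le T^{O(1)}\big(O(\log^2T/\sqrt r)\big)^r ,
\]
which is negligible.
\end{proof}

We need two estimates in the model. For $|\tau_l|\le2$, completing the square gives
\begin{equation}\label{dom}
\Psi\le T^{o(1)}\exp\Big(\sum_l\tau_l(P_l-v_l)\Big).
\end{equation}
Next let $j\in\{0,1,2\}$, $|\re w|\le1/T$ and $t=\mathrm{Im}\,w$, and write $\tau_p=\tau_l$ for $p$ in the $l$-th block. Expand each Euler factor to second order, using $\E\lambda(p)=0$ and $\E\lambda(p)^2=1$. This gives
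\begin{multline}\label{mgf}
\E\Big[|L^N(\tfrac12+w)|^j\exp\Big(\sum_l\tau_lP_l\Big)\Big]\\
\asymp\exp\Big(\sum_{p\le N}\frac{(\tau_p+j\cos(t\log p))^2-j\cos(2t\log p)}{2p}\Big).
\end{multline}
If $|w|\le1/T$, both cosines may be replaced by $1$.

Fix $0<\tau<3/2$, and put $\beta=\tau-\frac12$ and $V=\sum v_l$. Apply Lemma \ref{transfer} and \eqref{H12}, then \eqref{dom} and \eqref{mgf}, first with all $\tau_l=\tau$ and then with all $\tau_l=\tau-2$. Up to negligible terms we obtain
\begin{equation}\label{two}
\E^h\Psi\le T^{\tau^2/2+O(\eta)}e^{-\tau V},\qquad\E^h[G_2\Psi]\le T^{\tau^2/2-1+O(\eta)}e^{(2-\tau)V}.
\end{equation}

\subsection{The upper bound}
Use a single block. By \eqref{twist} with $i=0$ and a moment of even order about $\log^2T$, the event $|P|>\log^2T$ is negligible. Cover the remaining range by the events $|P-V|\le1$, with $V$ an integer. On such an event $\Psi\ge\frac12$.

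If $V\ge\tau\log T$, the first bound in \eqref{two} shows that the event has measure at most $T^{-\tau^2/2+O(\eta)}$. If $V<\tau\log T$, the second bound and Markov's inequality give the same estimate for the part of the event on which $|G_1|\ge T^\beta$. Since $\eta$ is arbitrary,
\[
\Pp^h\big(|L(\tfrac12,f)|\ge T^{\tau-1/2}\big)\le T^{-\tau^2/2+o(1)} .
\]

By Section 5.1 and Corollary \ref{Lone}, we have $\|M_f\|_1\gg T^{1-\epsilon}$ outside a negligible set. So $\kappa(f)\le T^a$ forces $|L(\frac12,f)|\ge T^{1-a-2\epsilon}$ there. Taking $\tau=\frac32-a-2\epsilon$ and letting $\epsilon\to0$ proves the upper bound in Theorem \ref{sharp}.

\subsection{The lower bound}
For $1\le l\le K-1$, let the $l$-th block consist of the primes with $T^{(l-1)\eta}<\log p\le T^{l\eta}$, and add $2$ to the first block. The sum of $1/p$ over each block is $\eta\log T+O(1)$. Take $v_l=\tau\eta\log T$, and put $Q=T^{-\tau^2/2}$. We claim that
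\begin{align}
\E^h\Psi&\le T^{O(\eta)}Q,&\E^h[G_2\Psi]&\le T^{2\beta+O(\eta)}Q,\label{ab}\\
\E^h[G_1\Psi]&\ge T^{\beta-O(\eta)}Q,&\E^h[G_3\Psi]&\le T^{1+O(\eta)}Q.\label{cd}
\end{align}
The bounds \eqref{ab} are cases of \eqref{two}.

For the first bound in \eqref{cd} it is enough to estimate $\E[L^N(\frac12)\Psi]$. Weight the model by the positive function $L^N(\frac12)e^{(\tau-1)P}$, whose mean is $T^{(\tau^2-1)/2+O(\eta)}$ by \eqref{mgf}. Under the resulting probability measure the $\lambda(p)$ are still independent, and have means $\tau/\sqrt p+O(1/p)$. By Chebyshev's inequality, with probability at least $\frac12$ we have $P_l-v_l\ll\sqrt{\log T}$ for all $l$. On that event
\[
\Psi e^{-(\tau-1)P}\ge T^{-\tau(\tau-1)-O(\eta)} .
\]
Since $\frac12(\tau^2-1)-\tau(\tau-1)=\beta-\tau^2/2$, the bound follows.

For the second bound in \eqref{cd} we use \eqref{H3}. Write $|t|=T^{-\alpha}$ when $1/T\le|t|\le1$. Put $\alpha=1$ for smaller $|t|$ and $\alpha=0$ for larger $|t|$. In \eqref{dom} choose $\tau_l=\tau-2$ if $l\eta\le\alpha$, and $\tau_l=\tau$ otherwise. With $j=2$, the summand in \eqref{mgf} is
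\[
\frac{\tau_p^2/2+1+2\tau_p\cos(t\log p)}p .
\]
On the blocks of the first kind, the cosine may be replaced by $1$ at a cost $O(1)$. On the other blocks together, the prime number theorem gives
\[
\sum_p\frac{\cos(t\log p)}p\le\eta\log T+\log(2+|t|)+O(1).
\]
Including the factors $e^{-\tau_lv_l}$, each block of the first kind contributes $T^{\eta(2\tau-1-\tau^2/2)}$, and each of the others contributes $T^{\eta(1-\tau^2/2)}$. Hence
\[
\E\big[|L^N(\tfrac12+\tfrac1T+it)|^2\Psi\big]\ll(2+|t|)^3\,T^{1+(2\tau-2)\alpha+O(\eta)}Q .
\]
Because $2\tau-2<1$, the integral of $T^{(2\tau-2)\alpha}$ over $|t|\le1$ is bounded. The decay of $\gamma$ handles $|t|>1$. This proves \eqref{cd}.

Let $\mathcal E$ be the set on which $L(\frac12,f)\ge T^{\beta-C\eta}$, with $C$ a large absolute constant. By \eqref{ab} and \eqref{cd}, we have $\E^h[G_1\Psi1_{\mathcal E}]\ge T^{\beta-O(\eta)}Q$. The Cauchy--Schwarz inequality then gives
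\[
\E^h[\Psi1_{\mathcal E}]\ge T^{-O(\eta)}Q .
\]
By \eqref{CS} and \eqref{cd}, the forms with $\|M_f\|_1>T^{1+C'\eta}$ account for at most half of this, if the absolute constant $C'$ is large. Since $\Psi\le1$, we conclude that
\[
\Pp^h\big(\kappa(f)\le T^{3/2-\tau+O(\eta)}\big)\ge T^{-\tau^2/2-O(\eta)} .
\]
Take $\tau$ slightly larger than $\frac32-a$, and then take $\eta$ small. This proves the lower bound in Theorem \ref{sharp}. \qed

\end{document}
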